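\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\baselineskip=16pt

\title[Cartan geometries and Ricci flat metrics]{Holomorphic Cartan
geometries and Ricci flat K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Biswas and McKay showed that a Calabi--Yau manifold with a holomorphic
Cartan geometry is covered by a complex torus, which is an abelian variety
if the manifold is projective. We deduce this directly from the theorems of
Yau and Bieberbach, using a filtration of a Lie algebra and two
Chern--Weil integrals.
\\

\noindent
\textsc{R\'esum\'e.} D'apr\`es Biswas et McKay, une vari\'et\'e de
Calabi--Yau munie d'une g\'eom\'etrie de Cartan holomorphe est rev\^etue par
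un tore complexe. Nous le d\'eduisons directement des th\'eor\`emes de Yau
et de Bieberbach, \`a l'aide d'une filtration d'une alg\`ebre de Lie et de
deux int\'egrales de Chern--Weil.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $H$ is a closed complex subgroup of a complex Lie group $G$,
and $\mathfrak h\subset\mathfrak g$ are their Lie algebras. The groups
need not be connected or algebraic, and $G$ need not act effectively
on $G/H$.

Given a holomorphic principal $H$--bundle $E_H$ over a complex manifold
$M$, write $\tau_h(z)=zh$ for $h\in H$, and
$\zeta_v(z)=\frac{d}{dt}\big|_{t=0}\,z\exp(tv)$ for $v\in\mathfrak h$.
A \textit{holomorphic Cartan geometry} of type $G/H$ is a pair
$(E_H,\omega)$, where $\omega$ is a $\mathfrak g$--valued holomorphic
$1$--form on $E_H$ such that
\begin{itemize}
\item $\omega(\zeta_v)=v$ for $v\in\mathfrak h$,
\item $\tau_h^*\omega=\Ad(h^{-1})\circ\omega$ for $h\in H$, and
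\item $\omega$ maps every tangent space of $E_H$ isomorphically onto
$\mathfrak g$.
\end{itemize}
A compact connected K\"ahler manifold is called \textit{Calabi--Yau} if its
first Chern class vanishes in rational cohomology.

McKay conjectured that a Calabi--Yau manifold with a holomorphic Cartan
geometry is covered by a torus. Biswas and McKay \cite{BM1} proved this for
projective manifolds. They used the Beauville--Bogomolov decomposition
\cite{Be}, a theorem of Biswas \cite{Bi} that produces flat connections
from holomorphic ones, and the theory of numerically flat bundles
\cite{DPS}. Dumitrescu \cite{Du} gave a shorter proof, which keeps the first
two of these ingredients, and he treated geometries of algebraic type on
nonprojective manifolds. The full conjecture was proved in \cite{BM2}.
There the adjoint bundle of $E_H$ is shown to be semistable, and its second
Chern class is played off against that of $TM$. This requires the Bogomolov
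inequality for semistable sheaves, which is derived from the work of Bando
and Siu \cite{BS} on Hermite--Einstein metrics.

This note gives a proof, for all Calabi--Yau manifolds, that uses neither
the decomposition theorem nor stability nor coherent sheaves. Beyond the
basic facts on connections and curvature, the covering torus is obtained
from two classical theorems, on which the earlier proofs also depend.
\begin{itemize}
\item (Yau \cite{Ya}.) Every Calabi--Yau manifold has a Ricci flat
K\"ahler metric.
\item (Bieberbach; see \cite[Chapter 3]{Wo}.) In a discrete cocompact group
of isometries of a Euclidean space, the translations form a lattice of full
rank, which is a normal subgroup of finite index.
\end{itemize}

We keep from \cite{BM2} the idea that second Chern numbers of the same
sign and with sum zero must all vanish. The simplification comes from the
Lie bracket. It yields a bundle with a holomorphic connection, filtered so
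that the first graded piece is $TM$ and each later piece is a subbundle of
$\Omega^1_M$ tensored with the previous one. A Ricci flat metric therefore
induces metrics on all the pieces, and no further metric has to be found.

The individual tools are old. The filtration of $\mathfrak g$ is the
standard one of transitive differential geometry \cite{GS},
\cite[Chapter 4]{Sh}. The connection is a tractor connection
\cite[\S 1.5]{CS}; see \cite{Mc} for its effect on characteristic classes.
Section \ref{sec2} combines Atiyah's vanishing argument \cite{At} with
curvature computations of Kobayashi and L\"ubke \cite{Ko}, \cite{Lu}, and
extends the argument of \cite{IKO} for holomorphic affine connections.
A related filtration, by coherent subsheaves built from second fundamental
forms, is used by Biswas and Dumitrescu \cite[\S 3]{BD}, together with
stability and \cite{BS}, to study arbitrary holomorphic connections on
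Calabi--Yau manifolds.

\section{Flat Hermitian bundles on a K\"ahler manifold}\label{sec2}

Let $M$ be a compact K\"ahler manifold of dimension $n\geq 1$, with
K\"ahler form $\theta$. When computing at a point of $M$, we use holomorphic
coordinates in which $\theta=i\sum_a dz_a\wedge d\bar z_a$ at that point.
If $S$ is a Hermitian holomorphic vector bundle on $M$, the curvature of
its Chern connection has the form
$$
R_S\,=\,\sum_{a,b}R_{a\bar b}\,dz_a\wedge d\bar z_b\, ,
\qquad R_{a\bar b}^*\,=\,R_{b\bar a}\, .
$$
The \textit{mean curvature} of $S$ is the self-adjoint endomorphism
$K_S=\sum_a R_{a\bar a}$. We write $K_S\leq 0$ if it is negative
semidefinite at every point. Since $\theta$ is K\"ahler, the Chern
connection of $TM$ is the Levi-Civita connection, and $K_{TM}$ is the Ricci
endomorphism.

\begin{lemma}\label{lem1}
Suppose that $\theta$ is Ricci flat, and let $W$ be a Hermitian holomorphic
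vector bundle with $K_W\leq 0$. Then every holomorphic subbundle
$S\subset\Omega^1_M\otimes W$ satisfies $K_S\leq 0$ for the induced metric.
\end{lemma}

\begin{proof}
The mean curvature of $\Omega^1_M$ vanishes, so that of
$\Omega^1_M\otimes W$ is $\mathrm{Id}\otimes K_W\leq 0$. Curvature decreases
in holomorphic subbundles: for a local section $s$ of $S$, the
Gauss--Codazzi equation \cite[Chapter I, \S 6]{Ko} gives
$$
\langle K_S\,s,s\rangle\,=\,\langle(\mathrm{Id}\otimes K_W)s,s\rangle
-\sum_a\big|(\nabla_{\partial/\partial z_a}s)^\perp\big|^2\,\leq\,0\, .
$$
Here $\nabla$ is the Chern connection of $\Omega^1_M\otimes W$, and $\perp$
denotes the component orthogonal to $S$.
\end{proof}

\begin{lemma}\label{lem2}
Let $S$ be a Hermitian holomorphic vector bundle with $K_S\leq 0$. Suppose
that $S$ is isomorphic, as a $C^\infty$ complex vector bundle, to a
holomorphic vector bundle $V$ that has a holomorphic connection.
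Then $R_S=0$.
\end{lemma}

\begin{proof}
In a holomorphic frame of $V$, the connection is $d+\alpha$ for a matrix
$\alpha$ of holomorphic $1$--forms. Viewed as a $C^\infty$ connection, it
has curvature $F=d\alpha+\alpha\wedge\alpha$, which is of type $(2,0)$. For
$1\leq j\leq n$, the form $\tr(F^j)\wedge\theta^{n-j}$ has type
$(n+j,n-j)$ and is therefore zero. By Chern--Weil theory,
$\tr(R_S^j)-\tr(F^j)$ is exact. As $d\theta=0$, Stokes' theorem gives
\begin{equation}\label{e1}
\int_M\tr\big((iR_S)^j\big)\wedge\theta^{n-j}\,=\,0\, .
\end{equation}

For $j=1$ the integrand is $\frac1n\tr(K_S)\,\theta^n$. Since $K_S\leq 0$,
it follows that $K_S=0$. If $n=1$, this says that $R_S=0$.

If $n\geq 2$, take $j=2$. The integrand is now $\theta^n/(n(n-1))$
multiplied by
$$
\sum_{a,b}\tr\big(R_{a\bar a}R_{b\bar b}-R_{a\bar b}R_{b\bar a}\big)
\,=\,\tr(K_S^2)-\sum_{a,b}\tr\big(R_{a\bar b}R_{a\bar b}^*\big)
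\,=\,-\sum_{a,b}|R_{a\bar b}|^2\, .
$$
So \eqref{e1} forces $R_S=0$.
\end{proof}

\section{Cartan geometries and Ricci flat metrics}\label{sec3}

Fix a holomorphic Cartan geometry $(E_H,\omega)$ of type $G/H$ on a complex
manifold $M$. For a finite dimensional holomorphic $H$--module $U$, let
$E_H(U)$ be the associated holomorphic vector bundle. Its sections are the
$U$--valued functions $f$ on $E_H$ with $f(zh)=h^{-1}f(z)$. The form
$\omega$, taken modulo $\mathfrak h$, gives the usual identification
\begin{equation}\label{e2}
TM\,=\,E_H(\mathfrak g/\mathfrak h)\, .
\end{equation}

Define a decreasing sequence of subspaces of $\mathfrak g$ by
$$
\mathfrak g_0=\mathfrak g\, ,\qquad \mathfrak g_1=\mathfrak h\, ,\qquad
\mathfrak g_{k+1}=\{v\in\mathfrak g_k\,\mid\,
[\mathfrak g,v]\subset\mathfrak g_k\}\quad (k\geq 1)\, .
$$
By induction each $\mathfrak g_k$ is $\Ad(H)$--invariant, and hence
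$[\mathfrak h,\mathfrak g_k]\subset\mathfrak g_k$. For $k\geq 1$ we also have
$[\mathfrak g,\mathfrak g_k]\subset\mathfrak g_{k-1}$ by construction.
So for $v\in\mathfrak g_k$ the map $y\mapsto[y,v]$ induces a linear map
$\mathfrak g/\mathfrak h\to\mathfrak g_{k-1}/\mathfrak g_k$, which is zero
exactly when $v\in\mathfrak g_{k+1}$. We obtain injective homomorphisms of
$H$--modules
$$
\mathfrak g_k/\mathfrak g_{k+1}\,\hookrightarrow\,
(\mathfrak g/\mathfrak h)^*\otimes(\mathfrak g_{k-1}/\mathfrak g_k)
\qquad(k\geq 1)\, .
$$
Put $S_k=E_H(\mathfrak g_k/\mathfrak g_{k+1})$. In view of \eqref{e2},
\begin{equation}\label{e3}
S_0\,=\,TM\, ,\qquad S_k\,\subset\,\Omega^1_M\otimes S_{k-1}
\quad(k\geq 1)\, ,
\end{equation}
the inclusions being those of holomorphic subbundles.

Since $\dim\mathfrak g<\infty$, there is an $m\geq 1$ with
$\mathfrak g_{m+1}=\mathfrak g_m$. This equality means that $\mathfrak g_m$
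is an ideal of $\mathfrak g$. We check that
\begin{equation}\label{e4}
V\,:=\,E_H(\mathfrak g/\mathfrak g_m)
\end{equation}
has a holomorphic connection. For $y\in\mathfrak g$, let $\rho(y)$ be the
endomorphism of $\mathfrak g/\mathfrak g_m$ induced by $\ad(y)$. Given a
local holomorphic section $f$ of $V$, viewed as a function on $E_H$, set
$$
Df\,=\,df+\rho(\omega)f\, .
$$
The first two conditions on $\omega$ give
$$
(Df)(\zeta_v)\,=\,-\rho(v)f+\rho(v)f\,=\,0\, ,\qquad
\tau_h^*(Df)\,=\,h^{-1}Df
$$
for $v\in\mathfrak h$ and $h\in H$. Thus $Df$ descends to a local
holomorphic section of $\Omega^1_M\otimes V$. The Leibniz rule is clear from
the formula, so $D$ is a holomorphic connection on $V$.

\begin{theorem}[Biswas--McKay \cite{BM1}, \cite{BM2}]\label{thm1}
If a Calabi--Yau manifold $M$ has a holomorphic Cartan geometry, then there
is a finite \'etale Galois covering $A\to M$ with $A$ a complex torus. If
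$M$ is projective, then $A$ is an abelian variety.
\end{theorem}

\begin{proof}
We may assume that $n=\dim M\geq 1$. By Yau's theorem, $M$ has a Ricci flat
K\"ahler metric $\theta$. Through \eqref{e3} it induces Hermitian metrics on
$S_0,S_1,\dots$ in turn. We have $K_{S_0}=0$, so Lemma \ref{lem1} and
induction give $K_{S_k}\leq 0$ for all $k$. The orthogonal direct sum
$$
S\,:=\,S_0\oplus S_1\oplus\cdots\oplus S_{m-1}
$$
therefore satisfies $K_S\leq 0$.

The bundle $V$ in \eqref{e4} is filtered by the subbundles
$E_H(\mathfrak g_k/\mathfrak g_m)$, $0\leq k\leq m$, with successive
quotients $S_0,\dots,S_{m-1}$. Filtrations by subbundles split smoothly, so
$S$ and $V$ are isomorphic as $C^\infty$ complex vector bundles.
Lemma \ref{lem2} now gives $R_S=0$. Since $R_S=\bigoplus_k R_{S_k}$ and
$S_0=TM$, the metric $\theta$ is flat.

The universal cover of $M$ is thus a Euclidean space with a parallel complex
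structure, that is, $\mathbb C^n$. Write $M=\mathbb C^n/\Gamma$, where
$\Gamma$ is the group of deck transformations. By Bieberbach's theorem the
translations in $\Gamma$ form a lattice $\Lambda$, normal and of finite
index in $\Gamma$. Then $A=\mathbb C^n/\Lambda\to M$ is the required
covering. If $M$ is projective, then so is its finite cover $A$, because an
ample line bundle on $M$ pulls back to an ample line bundle on $A$.
\end{proof}

\end{document}
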